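# Free-Riding in Multi-Issue Decisions: Where It Is Possible, Risky, and Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** When issues are decided one after another, a voter can free-ride: she hides her support for a winner in order to be compensated later. We sharpen the results of Lackner, Maly, and Nardi on this manipulation. With four or more voters, weak justified representation alone makes a sequential rule vulnerable to it. We determine the largest gain and the largest loss under every Thiele rule, and classify the OWA rules under which free-riding can be harmful. Successful free-riding is NP-complete for all nonincreasing, nonconstant OWA weights, even with two candidates per issue. For Thiele rules we obtain a dichotomy. Finally, we show that no rule, sequential or not, combines weak justified representation with strategyproofness.

## 1 Introduction

A group that makes many decisions can be fair over time, by listening more closely to those who have lost so far. This makes it attractive to look like a loser. A voter *free-rides* if she votes against a candidate she likes and that candidate wins anyway.

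Lackner, Maly, and Nardi [10] showed that free-riding is often possible, can backfire, and can be hard to plan. Each of these conclusions came with restrictions on the voting rule. They asked which sequential OWA rules admit harmful free-riding, whether hardness extends from the egalitarian rule to other OWA rules, and whether it persists with two candidates per issue. We answer these questions for sequential rules and their basic notion of free-riding. Our results are as follows.

- **Possibility.** The axiomatic theorem of [10] assumes, besides fairness, that a lone first-time dissenter is always overruled. We show that a standard fairness axiom suffices by itself. For $n\ge4$ voters, every sequential rule satisfying weak justified representation can be manipulated by free-riding on one issue. The bound on $n$ is optimal.
- **Risk.** Under any non-utilitarian Thiele rule, one act of free-riding can win or lose all but a constant number of issues, and we determine the constants. Under OWA rules, free-riding can be harmful for every nonconstant weight vector, with an explicit list of exceptions for two and three voters.
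- **Complexity.** Successful free-riding is NP-complete in binary elections for all nonincreasing, nonconstant OWA weights, including leximin. The corresponding statement for all non-utilitarian Thiele rules is false unless P = NP. There, hardness depends on how often the weight function decreases.
- **Non-sequential rules.** Even a rule that sees all issues at once cannot satisfy both weak justified representation and strategyproofness. This proves a conjecture stated by Borodin and Lueger [3].

### 1.1 Structure

Section 2 fixes the model. Section 3 treats possibility and risk, Section 4 complexity, and Section 5 non-sequential rules. Section 6 lists what remains open. The technical part of the hardness reduction is in Appendix A.

### 1.2 Related Work

The closest work is [10], whose results we cite by their arXiv numbering. Its Theorems 3–5 establish that free-riding is possible. Its Propositions 6–8 exhibit a loss of one issue for non-utilitarian Thiele rules, for the egalitarian rule, and for nonincreasing OWA vectors with $n\ge8$ and $\alpha_3>\alpha_{n-2}$. Its Theorems 9 and 10 prove hardness for Thiele functions that are first constant and then strictly decreasing, and for the egalitarian rule. Its Theorems 11 and 12 cover more rules, but allow the manipulator to change winners. All four reductions use unboundedly many candidates. We take from them the idea of encoding a truth assignment in free-riding decisions.

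OWA rules for multiple issues are due to Amanatidis et al. [1]. Justified representation was adapted to sequences of decisions by Bulteau et al. [4] and Chandak et al. [5]. Borodin and Lueger [3] show that a rotating dictatorship is strategyproof and asymptotically proportional. They note that justified representation does not appear to imply the axioms of [10].

In committee elections, Peters [11] proved that proportionality conflicts with strategyproofness. Delemazure et al. [6] proved this for *anonymous* rules in party-approval elections, a special case of our model. Our impossibility theorems assume neither anonymity nor efficiency. Also for committees, Sinay and Gonen [12] study how much information makes free-riding safe, and Fitzsimmons et al. [7] prove P-hardness of computing sequential Thiele rules.

## 2 The Model

An *election* has voters $N=[n]$ and $k$ issues. In issue $i$, each voter $u$ approves a set $A_i(u)$ of that issue's candidates. All ballots, truthful or not, are nonempty, as in [3] and in the constructions of [10]. A *rule* selects a winner $w_i$ for each issue. A voter *wins* an issue if she approves its winner, and her *satisfaction* is the number of issues she wins.

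A rule is *sequential* if $w_i$ depends only on the first $i$ issues. All rules are sequential until Section 5.

### 2.1 OWA and Thiele Rules

Let $s=(s_u)_{u\in N}$ be the current satisfaction vector. We say that $u$ is *below* $u'$ if $s_u<s_{u'}$. The rules of both families choose a candidate whose set of supporters $X$ maximizes a score $W(s+\mathbf 1_X)$. Ties are broken by a fixed order on the candidates.

An *OWA rule* specifies for each $n$ a vector $\alpha\in\mathbb R^n_{\ge0}$ with $\alpha_1>0$. The score $W(s)$ is the scalar product of $\alpha$ with $s$ sorted increasingly. The *egalitarian* rule has $\alpha=(1,0,\dots,0)$, and *leximin* has $\alpha_j=(kn)^{1-j}$.

A *Thiele rule* specifies a nonincreasing $f\colon\mathbb N\to\mathbb R_{\ge0}$ with $f(1)>0$, and uses $W(s)=\sum_u\sum_{r=1}^{s_u}f(r)$. A *drop* of $f$ is an $r$ with $f(r)>f(r+1)$.

Constant $\alpha$ or $f$ gives the *utilitarian* rule.

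### 2.2 Binary Issues

An election is *binary* if every issue has two candidates. We call them $a$ and $b$, and $a$ wins ties. For disjoint $X,Y\subseteq N$, we write $X\mid Y$ for the issue in which $X$ approves only $a$, $Y$ approves only $b$, and all other voters approve both. We omit braces around singletons.

Define the *weight* of $X$ by
$$\operatorname{wt}(X)=W(s+\mathbf 1_N)-W(s+\mathbf 1_{N\setminus X}).$$
Then $a$ wins $X\mid Y$ if and only if $\operatorname{wt}(X)\ge\operatorname{wt}(Y)$.

For a Thiele rule, $\operatorname{wt}(X)=\sum_{u\in X}f(s_u+1)$. For an OWA rule, consider a satisfaction level that contains $r$ members of $X$ and has $j$ voters below it. This level contributes $\alpha_{j+1}+\dots+\alpha_{j+r}$ to $\operatorname{wt}(X)$, as one sees by sorting the members of $X$ first within each level. In particular, a single voter with $j$ voters below her has weight $\alpha_{j+1}$.

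### 2.3 Free-Riding

**Definition 1** ([10]). Let $(w_1,\dots,w_k)$ be the truthful outcome. Voter $v$ *free-rides* on a set $I$ of issues if she changes only her ballots for $I$, and for every $i\in I$ she truly approves $w_i$, her new ballot omits $w_i$, and $w_i$ still wins.

Her *gain* is the change in her satisfaction, measured by her true ballots. Free-riding is *successful* if the gain is positive and *harmful* if it is negative. A rule *can be manipulated by free-riding* if successful free-riding occurs in some election. *Generalized* free-riding requires only that the new winner of each $i\in I$ be truly approved by $v$.

We call the executions of the rule on the two elections the *truthful run* and the *manipulated run*. Within a run, $s$ always refers to the submitted ballots.

## 3 Possibility and Risk of Free-Riding

### 3.1 Possibility of Free-Riding

We use the following axiom. It is implied by the versions of justified representation in [3], which also protect groups whose ballots merely intersect.

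- **Weak justified representation (weak JR).** If at least $n/k$ voters have identical ballots in all $k$ issues, then they win at least one issue.

**Theorem 1.** *For every $n\ge4$, every sequential rule satisfying weak JR can be manipulated by free-riding on a single issue. This is false for $n\le3$.*

*Proof.* Call an issue *scattered* if it has $n$ candidates and each voter approves only a candidate of her own. Since the rule is sequential, weak JR applies to every prefix of an election. In particular, every voter wins one of the first $n$ issues.

Suppose first that $a$ wins the first issue $(N\setminus u)\mid u$ for every voter $u$. Consider the issue $N\mid\emptyset$ followed by $n-1$ scattered issues. By weak JR, $a$ wins the first issue. Some voter $v$ wins no scattered issue. If she switches to $b$ in the first issue, $a$ still wins, and now she must win a scattered issue. This is successful free-riding.

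Otherwise, $b$ wins the first issue $(N\setminus u)\mid u$ for some $u$. Consider two copies of this issue followed by $n-2$ scattered issues. By weak JR, $a$ wins the second issue. Some voter $v\ne u$ wins no scattered issue. Let her switch to $b$ in the second issue. The $n-2\ge n/2$ voters other than $u$ and $v$ agree on the first two issues and lost the first, so $a$ still wins the second. Again $v$ must now win a scattered issue.

For $n\le3$, let the voters take turns, each issue being awarded to a candidate on the current voter's ballot. Every group of at least $n/k$ voters gets a turn, so weak JR holds. No issue influences another, so free-riding has no effect. ∎

For sequential rules we can also strengthen the axiomatic theorems of [10] directly. Write $\langle T_1,\dots,T_k\rangle$ for the election with issues $(N\setminus T_i)\mid T_i$.

**Theorem 2.** *Suppose that a sequential rule and a group $S\subseteq N$ satisfy the following.*

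1. *For every $T\subseteq S$, candidate $a$ wins all issues of every election $\langle\emptyset,\dots,\emptyset,T\rangle$.*
2. *Candidate $b$ wins an issue of some election $\langle S,\dots,S\rangle$.*

*Then the rule can be manipulated by free-riding on a single issue.*

For $S=\{n\}$, these hypotheses follow from the axioms *near-unanimity* and *incentive for minorities* of [10]. The two further axioms used for the single-issue conclusion in [10, Theorem 4] are therefore unnecessary for sequential rules.

*Proof.* Let $E(j,T,i)=\langle\emptyset,\dots,\emptyset,T,S,\dots,S\rangle$, with $j\ge0$ copies of $\emptyset$, $i\ge0$ copies of $S$, and $T\subseteq S$. Among those in which $b$ wins some issue, choose one with minimal $i$, and then with minimal $|T|$.

The first hypothesis gives $i\ge1$. Also $T\neq\emptyset$, because $E(j,\emptyset,i)=E(j+1,S,i-1)$. Take $v\in T$. By minimality, $b$ wins only the last issue of $E(j,T,i)$, and no issue of $E(j,T\setminus v,i)$. In the latter election, $v$ gains by free-riding on issue $j+1$. ∎

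### 3.2 The Risk of Free-Riding

For Thiele rules, we can compute the extreme effects of free-riding exactly.

**Theorem 3.** *Consider a Thiele rule whose first drop is $\ell$, and elections with $k\ge\ell+2$ issues. The maximum gain from free-riding is $k-\ell$, and the minimum is $-(k-\ell-2)$. Both are attained in binary elections by free-riding on one issue.*

*Proof.* Consider the first issue $i$ whose winner differs between the two runs. All ballots in this issue are truthful, and only the weight of the free-rider $v$ can differ. Her weight must therefore be larger in the manipulated run. Hence $i\ge\ell+1$, and she approves the new winner but not the old one. Both bounds follow.

For tightness, let $M=k-\ell-1$. Take disjoint groups $G_j,G'_j$, both of size $n_j$, for $j\in[M]$, where
$$n_j\bigl(f(\ell)-f(\ell+1)\bigr)>f(1)\Bigl(1+\sum_{i>j}n_i\Bigr).$$
Let $G=\bigcup_jG_j$ and $G_{>j}=\bigcup_{i>j}G_i$, and likewise for $G'$. Add voters $v,y$ and a group $B$ of size $2|G|$. The issues are as follows.

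- Issues $1,\dots,\ell-1$ are $\emptyset\mid\emptyset$.
- Issue $\ell$ is $(B\cup\{v,y\})\mid(G\cup G')$.
- Issue $\ell+1$ is $(G'\cup y)\mid(G\cup v)$.
- Issue $\ell+1+j$ is $(G_j\cup G'_{>j})\mid(G'_j\cup G_{>j})$, with $v$ added to one side.

Voter $v$ can free-ride on issue $\ell$. Issue $\ell+1$ is then won by $b$, whereas truthfully it is tied and won by $a$.

In the truthful run, $a$ wins the last $M$ issues. Indeed, by induction, the members of $G_j$ still have satisfaction $\ell-1$ before issue $\ell+1+j$, while those of $G'_j$ have at least $\ell$. The choice of $n_j$ makes this difference outweigh all other voters. Symmetrically, $b$ wins these issues in the manipulated run.

The gain is thus $M+1$ if $v$ sides with $b$ in the last $M$ issues, and $1-M$ if she sides with $a$. ∎

For OWA rules, we classify the weight vectors individually.

**Theorem 4.** *Let $\alpha$ be an OWA vector of length $n\ge2$.*

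*(a) The gain from free-riding on $I$ always lies between $0$ and $|I|$ if*

- *$\alpha$ is constant, or*
- *$n=2$ and $\alpha_1>\alpha_2$, or*
- *$n=3$, $\alpha_1>\alpha_2>\alpha_3$, and $\alpha_1<\alpha_2+\alpha_3$.*

*(b) For every other nonincreasing $\alpha$, free-riding on one issue of a binary election can cause arbitrarily large gains and arbitrarily large losses.*

*(c) If $\alpha$ is not nonincreasing, free-riding on one issue of a binary election can be harmful.*

Thus free-riding is never harmful under an OWA rule if and only if all its vectors are listed in (a).

*Proof.* Let $\delta$ be the vector $s$ of the manipulated run minus that of the truthful run. The gain of the free-rider $v$ is the final value of $\delta_v+|I|$.

**(a)** The constant case is immediate. An issue in $I$ lowers $\delta_v$ by one and changes nothing else. We show that no other issue moves an entry of $\delta$ outside $[\min\delta,\max\delta]$. This gives $-|I|\le\delta_v\le0$, as required. Let $X$ and $X^*$ be the supporters of the winner in the truthful and the manipulated run, and assume $X\ne X^*$.

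Let $n=2$. Adding a constant to $s$ does not affect the winner, so the two voters can be named such that $\delta_x<\delta_y$. We have $W(s)=\alpha_2(s_x+s_y)+(\alpha_1-\alpha_2)\min s$. In the manipulated run, the score increase from supporter set $\{x\}$ is weakly larger, that from $\{y\}$ is weakly smaller, and those from $\emptyset$ and $N$ are unchanged. Hence $X^*=\{x\}$ or $X=\{y\}$. Either way, $\delta_x$ rises by $0$ or $1$ and $\delta_y$ falls by $0$ or $1$.

Let $n=3$. Since $\alpha_3>0$ and $\alpha_1<\alpha_2+\alpha_3$, a winner has the maximum number of supporters. So $X^*$ arises from $X$ by replacing a voter $y$ by a voter $x$. As $\alpha$ is strictly decreasing, the score of $X^*$ minus that of $X$ has the sign of $s_y-s_x$. The change of winner therefore forces $\delta_x<\delta_y$. The issue raises $\delta_x$ by one and lowers $\delta_y$ by one.

**(b)** Here $n\ge3$. Fix voters $v,x,y$. The first issue is $\{v,x\}\mid\emptyset$, and $v$ free-rides on it. Now $\delta_v=-1$ and all other entries are $0$.

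If $\alpha_1\le\alpha_2+\alpha_3$, then $u$ always loses $(N\setminus u)\mid u$. Indeed, $N\setminus u$ either contains a least satisfied voter or has weight $\alpha_2+\dots+\alpha_n\ge\alpha_1$. Such *shifts* let us prescribe all satisfaction differences in the truthful run without changing $\delta$.

*Case 1: $\alpha_1\le\alpha_2+\alpha_3$ and two consecutive weights are equal.* Since $\alpha$ is nonconstant, it has three consecutive weights of the form $(\lambda,\lambda,\mu)$ or $(\lambda,\mu,\mu)$ with $\lambda>\mu$.

Let $(u_1,u_2,u_3)$ be an ordering of $v,x,y$ with $\delta_{u_1}\ne\delta_{u_2}$. Shift so that these voters occupy the three corresponding ranks in both runs, far from all other voters. Put $u_3$ far below the other two for the first form, and far above them for the second. Arrange that $u_1$ is above $u_2$ in exactly one run.

Now append $u_1\mid u_3$ for the first form, or $u_3\mid u_1$ for the second. Voter $u_1$ loses exactly when she is above $u_2$. So $\delta_{u_1}$ moves one step towards $\delta_{u_2}$, and $\delta_{u_3}$ moves one step in the opposite direction. Call this the *move* $(u_1,u_2,u_3)$.

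If $\delta_x=\delta_y\ne\delta_v$, apply $(x,v,y)$ once and then $(x,y,v)$ twice. This restores $\delta_x=\delta_y$ and takes $\delta_v$ two steps further away. Starting from $(\delta_v,\delta_x,\delta_y)=(-1,0,0)$, repetition gives unbounded losses. For unbounded gains, first apply $(v,x,y)$ and $(x,y,v)$ to reach $(1,-1,-1)$.

*Case 2: otherwise.* Then either $\alpha_1\ge\alpha_2+\alpha_3$ and $\alpha_1>\alpha_2$, or $\alpha$ is strictly decreasing with $n\ge4$ and $\alpha_1<\alpha_2+\alpha_3$.

Append $x\mid v$, which $v$ wins only in the manipulated run. Now $\delta_v=0$. Moreover, $x$ is level with $y$ in the truthful run and one below $y$ in the manipulated run. Preserving this, we place $x,y$ at ranks $p,p+1$, far from all other voters. We also choose a set $Z$ of voters such that
$$0\le\operatorname{wt}(v)-\operatorname{wt}(Z)\le\Delta,\qquad\text{where }\Delta=\alpha_p-\alpha_{p+1}>0.$$

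- If $\alpha_1\ge\alpha_2+\alpha_3$, repeat the two issues $x\mid y$ and $y\mid x$. They are lost by $y$ and $x$, respectively, in both runs. Take $p=1$ and $Z=\emptyset$, so that $\operatorname{wt}(v)=\alpha_3\le\Delta$.
- Otherwise, choose $\{p,p'\}=\{1,3\}$ with $\alpha_p-\alpha_{p+1}\ge\alpha_{p'}-\alpha_{p'+1}$. Use shifts to put $x,y$ at ranks $p,p+1$, voter $v$ at rank $p'$, and a fourth voter $z$ at rank $p'+1$, with large gaps. Take $Z=\{z\}$.

We make the gaps large enough to persist through the remaining issues.

A *duel* opposes either $x$ to $y$, or $Z\cup x$ to $\{y,v\}$. Put $e=0$ in the first case and $e=\operatorname{wt}(v)-\operatorname{wt}(Z)$ in the second. The side of $x$ leads by $\Delta-e$ in the run where $x$ is below $y$, and by $-e$ in the other. Give this side candidate $a$ if and only if $e>0$. Then $x$ wins precisely in the run where she is below $y$, and afterwards the two runs have exchanged roles.

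In a long sequence of duels, let $v$ join only the odd-numbered ones. Each of these lowers $\delta_v$ by one. If she joins only the even-numbered ones, each of these raises $\delta_v$ by one.

**(c)** If $u$ and $u'$ are level, then $u'$ loses $u\mid u'$. So we can push a voter down one level whenever another voter remains on her level.

Suppose $\alpha_n>\alpha_1$. Push everyone except $v,y$ down once. Append $\{v,y\}\mid\emptyset$, on which $v$ free-rides, and then $v\mid y$. Truthfully, $v$ wins the resulting tie. After free-riding she has weight $\alpha_1$ against $\alpha_n$, and loses.

Suppose $\alpha_n\le\alpha_1$, and choose $p$ with $\alpha_p<\alpha_{p+1}$. Keep $v$ on top, push $y$ down once, and push $p-1$ other voters down twice. Append $N\mid\emptyset$. Voter $v$ can free-ride on it: either someone is level with her, or $\operatorname{wt}(v)=\alpha_n\le\alpha_1\le\operatorname{wt}(N\setminus v)$. Finally append $y\mid v$. Truthfully, $v$ wins with $\alpha_{p+1}$ against $\alpha_p$. After free-riding she is level with $y$ and loses the tie. ∎

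## 4 Computational Complexity

We assume that $\alpha$ and $f(r)$ are rational and computable in time polynomial in $n$ and $r$, respectively. For a fixed rule, we study the following problem from [10].

> **Successful Free-Riding**
> **Input:** An election and a voter $v$.
> **Question:** Can $v$ free-ride with positive gain?

Let $D_f(k)$ be the number of drops of $f$ in $[k]$. We say that $f$ has *many drops* if there is an $\varepsilon>0$ with $D_f(k)\ge k^\varepsilon$ for all large $k$.

**Theorem 5.** *Successful Free-Riding and its generalized variant are NP-complete, even for binary elections, under*

1. *every OWA rule whose vector is nonincreasing and nonconstant for all large $n$, including leximin;*
2. *every Thiele rule with many drops.*

*Moreover, given $G\ge1$ in unary, it is NP-hard to distinguish elections in which $v$ can gain at least $G$ from elections in which free-riding on any nonempty set costs her at least $G$.*

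The reason is that these rules can evaluate any circuit on the free-rider's decisions.

**Lemma 6.** *Fix a rule as in Theorem 5. Let $\Phi$ be a Boolean circuit with $m$ inputs and $\Phi(0,\dots,0)=1$, and let $M\ge1$ be given in unary. In polynomial time we can construct a binary election with $m$ distinguished input issues and a voter $v$ who approves exactly one candidate per issue, such that:*

1. *$v$ can free-ride precisely on the subsets of the input issues;*
2. *the subset with indicator vector $z$ gives her the gain $\sum_jz_j-M(1-\Phi(z))$.*

*Proof.* *Run $z$* is the run in which $v$ switches sides in the input issues indicated by $z$. A voter's *deficit* $d(u)$ is the number of issues she has lost so far, according to the submitted ballots. Her *height* is $h(u)=d(v)-d(u)=s_u-s_v$. A quantity is *fixed* if it is the same in all runs.

We use two building blocks. Their effects on deficits are stated up to fixed amounts.

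- The $j$-th *input issue* is won by $v$'s true candidate in all runs, and adds $z_j$ to $d(v)$.
- A *challenge* involves a challenger $x$, an integer-valued function $g\ge0$ of the run, and disjoint pairs $(u_i,u'_i)$ of further voters. If $g=0$, it adds one to the deficits of $v$ and all $u_i$. Otherwise, it adds one to the deficits of $x$ and all $u'_i$.

A challenge has three requirements. The difference $h(x)-g$ must be fixed, each $d(u_i)-d(u'_i)$ must be fixed, and $d(v)$ must have the same known value in all runs with $g=0$.

Appendix A implements the sequence of blocks described below. It ensures that every issue other than an input issue is *closed*: in every run, if $v$ switched sides there, her true candidate would lose. Looking at the first non-input issue in which she deviates then proves the first assertion.

*Evaluating the circuit.* Assume that $\Phi$ consists of binary NAND gates. A voter $u$ *stores* a bit $\gamma$ if $d(u)+\gamma$ is fixed. A voter is *fresh* if she has not yet had a role in a block, so that her deficit is fixed.

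A *module* starts with $d(v)$ fixed and produces a bit $\gamma$ in one of two ways.

- It contains the $j$-th input issue, and $\gamma=z_j$.
- It takes voters $x_1,x_2$ storing bits $\gamma_1,\gamma_2$. First $x_1$ challenges with $g=\gamma_1$, then $x_2$ challenges with $g=1-\gamma_1+\gamma_2$, both without pairs. Together they add $\gamma=1-\gamma_1\gamma_2$ to $d(v)$.

In either case, $d(v)-\gamma$ is now fixed. The module ends with a challenge by a fresh voter, with $g=\gamma$. This makes $d(v)$ fixed again. For each pair taking part, it adds $1-\gamma$ to $d(u_i)$ and $\gamma$ to $d(u'_i)$.

Using fresh pairs, we obtain as many voters storing $\gamma$ as we need. We can therefore compute $\beta=\Phi(z)$ gate by gate, without using any challenger twice. By double negation, we can also append any polynomial number of modules that produce $\beta$.

*Amplifying the result.* This step is the chip-firing game on a line [2]. Take $4M$ fresh voters. For each of them we maintain an integer label $\lambda(u)$, initially $0$, such that $d(u)+\lambda(u)\beta$ is fixed.

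Two voters with the same label can serve as a pair in a module producing $\beta$. This raises one label by one and lowers the other by one, so $\sum_u\lambda(u)^2$ grows by two. As long as all labels lie strictly between $-2M$ and $2M$, two of them are equal. Hence some label reaches $\pm2M$ within $8M^3$ modules. Exchanging the members of every pair negates all labels, so we may assume that a voter $x^*$ reaches label $2M$.

*Paying out.* For $j=0,\dots,M-1$, let $x^*$ challenge with $g=2(M-j)\beta$ and no pairs. The requirements hold by induction: after $j$ of these challenges, both $d(v)-j(1-\beta)$ and $d(x^*)+(2M-j)\beta$ are fixed.

At the end, $d(v)-M(1-\beta)$ is fixed. The number of issues that $v$ truly loses is $d(v)-\sum_jz_j$. Comparing with run $0$, where $\beta=1$, gives the stated gain. ∎

*Proof of Theorem 5.* For membership in NP, guess the new ballots and run the rule.

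For hardness, let $\varphi$ be a formula with $m'$ variables, and put $m=m'+G$. Let $\Phi$ accept the zero vector, and also every vector whose first $m'$ bits satisfy $\varphi$ and whose last $G$ bits are $1$. Apply Lemma 6 with $M=m+G$.

If $\varphi$ is satisfiable, $v$ can gain at least $G$. If not, every nonzero $z$ gives a gain of at most $m-M=-G$. Since $v$ approves one candidate per issue, generalized and ordinary free-riding coincide. ∎

We now show that the hypothesis on the drops is needed.

**Theorem 7.** *Under the Thiele rule given by $f$, Successful Free-Riding can be solved in time $(k+1)^{D_f(k)}$ times a polynomial. In particular, it is in P if $f$ is eventually constant.*

*Proof.* Let $\omega_i$ be the weight of $v$ in issue $i$ of a manipulated run. The sequence $(\omega_i)$ is determined by the times at which $s_v$ reaches each drop. We enumerate the at most $(k+1)^{D_f(k)}$ possibilities.

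For each sequence, simulate the rule with $v$'s true ballots and the weights $\omega_i$, obtaining winners $w'_i$. Any free-riding with this weight sequence has exactly these winners. This follows by induction over the issues. In a manipulated issue, restoring $v$'s true ballot adds $\omega_i$ to the winner's score and at most $\omega_i$ to any other score, so the winner stays the same.

It remains to test whether the sequence can be realized. Call issue $i$ *skippable* if $w'_i$ is the truthful winner, $v$ approves it, and it still wins in the simulation when $v$ submits some singleton ballot omitting it. Singletons suffice, since removing approvals from rivals cannot hurt the winner.

We need a set $I$ of skippable issues such that, for all $i$,
$$f\bigl(1+|\{j<i: j\notin I,\ w'_j\in A_j(v)\}|\bigr)=\omega_i.$$
Every such $I$ yields valid free-riding with winners $w'_i$. Its existence is a reachability problem on the $O(k^2)$ pairs $(i,s_v)$. We accept if some realizable sequence has positive gain. ∎

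This separates the two notions of free-riding: the generalized variant is NP-complete for every positive nonconstant $f$ [10, Theorem 11]. It also gives a dichotomy. Because drops may be spaced irregularly, the complexity assumption has to hold at all large input lengths.

**Corollary 8.** *Assume that, for some $\eta>0$, every algorithm for SAT has worst-case time above $2^{L^\eta}$ on formulas of length at most $L$, for all large $L$. Then Successful Free-Riding is NP-hard under a Thiele rule if and only if $f$ has many drops.*

*Proof.* One direction is Theorem 5. For the other, suppose that a polynomial reduction maps formulas of length at most $L$ to instances of size at most $L^c$. If $f$ does not have many drops, then $D_f(K)<K^{\eta/(2c)}$ for infinitely many $K$. For $L=\lfloor K^{1/c}\rfloor$, Theorem 7 then decides these formulas in time $2^{O(L^{\eta/2}\log L)}$, a contradiction. ∎

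The requirement that OWA vectors be nonincreasing cannot be omitted either, unless P = NP. For $\alpha=(1,\dots,1,n)$, the rule picks the most approved candidate among those supported by a voter who has never lost. After free-riding once, $v$ is never such a voter again. As in the proof of Theorem 7, undoing her later free-riding then changes no winner. It therefore suffices to test single issues and singleton ballots, which takes polynomial time.

## 5 Manipulation of Non-Sequential Rules

The proof of Theorem 1 applies weak JR to prefixes, so it says nothing about rules that see the whole election. We show that such rules are manipulable as well. A rule is *strategyproof* if no voter can increase her satisfaction by misreporting in any way.

**Theorem 9.** *No rule satisfies both weak JR and strategyproofness. This holds already for six voters, three issues with sufficiently many candidates, and singleton ballots.*

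*Proof.* Suppose such a rule exists, and let the candidates of each issue be $[m]$. A voter's ballots form a triple in $[m]^3$, as does an outcome. Strategyproofness has two consequences.

- (S1) Voters with the same true triple cannot gain by misreporting together. To see this, change their ballots one voter at a time.
- (S2) If the outcome is $w$ and a voter changes her triple to $w$, the outcome remains $w$. Otherwise she would gain by changing back.

For a pair $P$ of voters, let $F_P(x,w)$ be the outcome when $P$ submits $x$ and the other four voters submit $w$.

We use the product Ramsey theorem [8, Section 5.1]. It states that, for given sizes $r_1,r_2,r_3$, $r$ and a given number of colors, the following holds if $m$ is large. Every coloring of $\prod_t\binom{[m]}{r_t}$ is constant on $\prod_t\binom{L_t}{r_t}$ for some sets $L_t$ of size $r$. We apply it successively to each pair $P$ and each sign pattern in $\{-,0,+\}^3$. This selects three candidates per issue with the following property. For triples $x,w$ of selected candidates, whether $F_P(x,w)=w$ depends only on $P$ and the sign pattern of $x-w$.

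For $\sigma\in\{-,+\}^3$, say that $P$ *owns issue $t$ at $\sigma$* if $F_P(x,w)=w$ holds for the pattern obtained from $\sigma$ by setting entry $t$ to $0$.

*Step 1: a pair owns at most one issue at each $\sigma$.* Fix selected $x,w$ with pattern $\sigma$, and let $o=F_P(x,w)$. Suppose that $P$ owns $t$. Obtain $x',w'$ from $x,w$ by exchanging their $t$-th entries. Then $F_P(x',w)=w$ and $F_P(x,w')=w'$.

By the second equality and (S1) for the four other voters, $o$ agrees with $w$ in at least two issues. By weak JR, it agrees with $x$ in the remaining issue $t'$. If $t'\ne t$, then $o$ agrees with $x'$ in two issues. A pair with true triple $x'$ would then gain by submitting $x$, contradicting (S1). So $t=t'$, which is determined by $o$.

*Step 2: three disjoint pairs $P_1,P_2,P_3$ own three different issues at $(+,+,+)$.* Draw independent uniform numbers $\xi^j_t\in[0,1]$ for $j,t\in[3]$. In issue $t$, let the three pairs vote for the three selected candidates, in the order given by $\xi^1_t,\xi^2_t,\xi^3_t$.

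By weak JR, there is a permutation $\pi$ such that $P_j$ wins issue $\pi(j)$. By (S2), the outcome is unchanged if all voters outside $P_j$ submit that outcome. Hence the following event $E_\pi$ occurs:

> For all $j$, the pair $P_j$ owns $\pi(j)$ at the sign pattern of $\xi^j-\zeta$, where $\zeta_{\pi(i)}=\xi^i_{\pi(i)}$ for all $i$.

Entry $\pi(j)$ of this pattern is irrelevant to ownership. Since some $E_\pi$ always occurs, $\sum_\pi\Pr[E_\pi]\ge1$.

Define $E'_\pi$ in the same way, but with $\zeta\in[0,1]^3$ uniform and independent of $\xi$. For fixed $\pi$, this does not change the joint distribution of $\zeta$ and the relevant entries $\xi^j_t$, $t\neq\pi(j)$. So $\Pr[E'_\pi]=\Pr[E_\pi]$.

By Step 1, the events $E'_\pi$ are disjoint. Hence one of them occurs almost surely. With positive probability all nine signs are $+$, which proves Step 2.

*Step 3.* Color each of the 15 pairs of voters by the issue it owns at $(+,+,+)$. By Step 2, pairs of the same color intersect. Each color class is therefore contained in a triangle or a star, and has at most five pairs. So all three classes are full stars. But any two full stars share a pair, a contradiction. ∎

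The last step is a small case of the Kneser coloring problem [9].

## 6 Discussion and Research Directions

A very weak form of representation already exposes a sequential rule to free-riding. Within the Thiele and OWA families, free-riding is risk-free only for the utilitarian rule and for some vectors of length two or three. For almost all other rules with nonincreasing weights, a single act can have unbounded consequences in either direction.

Several questions remain. Theorem 9 uses general misreports, and we do not know whether free-riding alone suffices against non-sequential rules. Theorems 1 and 9 use more than two candidates per issue. Our hardness proof lets voters other than the free-rider approve both candidates, and we do not know whether this can be avoided. For Thiele rules with few drops, the complexity of generalized free-riding in binary elections is open. Finally, we have not addressed the questions of [10] about the risk and complexity of free-riding under optimization-based rules.

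## References

[1] G. Amanatidis, N. Barrot, J. Lang, E. Markakis, and B. Ries. Multiple referenda and multiwinner elections using Hamming distances: Complexity and manipulability. *AAMAS*, 2015.

[2] R. Anderson, L. Lovász, P. Shor, J. Spencer, É. Tardos, and S. Winograd. Disks, balls, and walls: Analysis of a combinatorial game. *American Mathematical Monthly* 96, 1989.

[3] A. Borodin and T. Lueger. Online temporal voting: Strategyproofness, proportionality and asymptotic analysis. arXiv:2603.26504, 2026.

[4] L. Bulteau, N. Hazon, R. Page, A. Rosenfeld, and N. Talmon. Justified representation for perpetual voting. *IEEE Access* 9, 2021.

[5] N. Chandak, S. Goel, and D. Peters. Proportional aggregation of preferences for sequential decision making. *AAAI*, 2024.

[6] T. Delemazure, T. Demeulemeester, M. Eberl, J. Israel, and P. Lederer. Strategyproofness and proportionality in party-approval multiwinner elections. *AAAI*, 2023.

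[7] Z. Fitzsimmons, Z. R. Hassan, and E. Hemaspaandra. On the parallelizability of approval-based committee rules. arXiv:2501.15006, 2025.

[8] R. Graham, B. Rothschild, and J. Spencer. *Ramsey Theory*. Second edition, Wiley, 1990.

[9] L. Lovász. Kneser's conjecture, chromatic number, and homotopy. *Journal of Combinatorial Theory, Series A* 25, 1978.

[10] M. Lackner, J. Maly, and O. Nardi. Free-riding in multi-issue decisions. arXiv:2310.08194. Conference version in *AAMAS*, 2023.

[11] D. Peters. Proportionality and strategyproofness in multiwinner elections. *AAMAS*, 2018.

[12] D. Sinay and R. Gonen. Trading proportionality for strategic robustness in multi-winner approval voting. arXiv:2607.24676, 2026.

## A Omitted Proof: Implementing the Blocks of Lemma 6

Let $T\ge M$ be the number of blocks. We use the following features of the sequence of blocks.

- Always $g\le2T$, and $g\le1$ in challenges with pairs.
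- A challenger has no role in later blocks, except for $x^*$ in the final $M$ challenges.
- The $j$-th input issue is followed by a challenge with $g=z_j$ by a fresh voter $y$.

Each block will contain just one issue whose effect depends on the run. Hence every deficit varies by at most $T$ across runs. The reduction obtains all fixed quantities by simulating run $0$.

### A.1 Common Steps

Add a voter $c$ who has no role in any block. Start with $4T+2$ repetitions of the two issues $c\mid v$ and $v\mid c$. Voter $v$ loses the first and $c$ loses the second, and both issues are closed. Afterwards $h(c)=0$, and all voters other than $v$ and $c$ have height $4T+2$.

To *lower* a voter $u$, we append $v\mid u$. If $\operatorname{wt}(v)\ge\operatorname{wt}(u)$, this decreases $h(u)$ by one and changes no other height. If $\operatorname{wt}(v)>0$, the issue is closed, because switching turns it into $\emptyset\mid\{u,v\}$.

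For an input issue, bring the next challenger $y$ to height $0$ and append $\{v,y\}\mid\emptyset$. Switching produces the tie $y\mid v$, which $a$ still wins.

Before a challenge, make the two members of each pair level, and bring the challenger $x$ to height $g$. These adjustments are by fixed amounts.

In A.2 and A.3, lowering suffices for all of this. Consider the voters who have a role in some block but have not yet been positioned as challengers. In run $0$ their deficits are at most $T$, since leveling a pair does not increase the largest deficit. So in every run their heights are at least $2T+2$, which is at least $\max(g,2)$. The repeated challenger $x^*$ is checked separately below.

### A.2 Thiele Rules

Since $f$ has infinitely many drops, all weights are positive. Lowering therefore works, and is closed, for every voter of nonnegative height.

To *pad*, we lower a new dummy voter who approves both candidates in all other issues. This raises $s_v$ by one and changes no deficit except the dummy's. Dummies do not affect other issues, as weights are additive.

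For a challenge, first pad and then lower $x$ once more, to height $g-1$. Use the least amount of padding for which $s_v$ is now a drop $r$ in the runs with $g=0$. This is well defined by the third requirement on challenges. With $U=\{u_i\}$ and $U'=\{u'_i\}$, append
$$(U\cup v)\mid(U'\cup x).$$
The pairs cancel. If $g=0$, then $x$ wins with $f(r)>f(r+1)$. If $g\ge1$, then $h(x)\ge0$ and $v$ wins. The issue is closed, since switching makes the second side strictly heavier. After each of her challenges, $x^*$ is exactly at the height required for the next one.

It remains to bound the padding. Let $L$ be a polynomial bound on the number of all other issues. Each challenge uses the first drop beyond a threshold, and this threshold exceeds the previously used drop (initially $0$) by $O(L+T)$. So only the first $O(T(L+T))$ drops are used. As $f$ has many drops, they are polynomially bounded.

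### A.3 OWA Rules with $\alpha_1>\alpha_2$

Here and in A.4, we first fix the number of voters, adding unused ones if necessary so that $\alpha$ is nonincreasing and nonconstant.

No height will ever be negative. Thus $\operatorname{wt}(v)=\alpha_1$, so lowering works and is closed. For a challenge, append
$$(U'\cup x)\mid(U\cup v).\tag{$*$}$$
If there are pairs, their heights are at least $2$, while $v$ and $x$ have heights $0$ and $g\le1$. Their contributions therefore cancel.

If $g=0$, the issue is tied and $x$ wins. If $g\ge1$, then $\operatorname{wt}(x)\le\alpha_2<\operatorname{wt}(v)$ and $v$ wins. In both cases heights remain nonnegative. The issue is closed, since after switching the first side weighs at least $\operatorname{wt}(U')=\operatorname{wt}(U)$. After each of her challenges, $x^*$ is one above the height required for the next one.

The construction does not depend on the values of the weights, so it also applies to leximin.

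### A.4 OWA Rules with $\alpha_1=\alpha_2$

Define $q$ by $\alpha_1=\dots=\alpha_{q+1}>\alpha_{q+2}$, so that $1\le q\le n-2$. At most $q$ heights will be negative at any time. Thus again $\operatorname{wt}(v)=\alpha_1$, and lowering any voter works and is closed.

We can now also raise all other voters' heights by one, by appending $(N\setminus v)\mid v$. The first side weighs at least $\alpha_2=\alpha_1$, so $v$ loses, and the issue is closed.

Before each block, raise all heights until they exceed both $0$ and their targets in all runs. Then lower each voter to her target. For an input issue, the target of $y$ is $0$ and all other targets are nonnegative. For a challenge, choose the targets so that in all runs:

- $h(x)=g$, and the members of each pair are level;
- a fixed set of $q$ voters other than $v,x$ has negative height;
- all remaining voters other than $v,x$ have height at least $2$.

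The $q$ voters can be chosen without splitting a pair, because $c$ belongs to no pair and can correct the parity. All targets can be taken of size $O(T)$, so a block needs $O(nT)$ issues.

Now append $(*)$. The pairs cancel as before. If $g=0$, then $x$ wins the tie. If $g\ge1$, at least $q+1$ voters are below $x$, so $\operatorname{wt}(x)\le\alpha_{q+2}<\operatorname{wt}(v)$ and $v$ wins. The issue is closed as in A.3, and it creates no new negative height. This completes the proof of Lemma 6. ∎
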